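\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Exact Bianchi IX and VIII Wave Functions with a Cosmological Constant, Electromagnetic Field, and Scalar Field from the Euclidean-Signature Semi-Classical Method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct exact solutions of the Wheeler--DeWitt equations of the diagonal Bianchi IX models with $\Lambda\le0$ and the Bianchi VIII models with $\Lambda<0$. An electromagnetic field, stiff matter and a free scalar field may be present, and the Hartle--Hawking ordering parameter is arbitrary. The Euclidean-signature semi-classical method has so far given leading order wave functions for these models when $\Lambda\neq0$, and formal series in vacuum. We solve its transport equations to all orders for infinitely many `ground' and `excited' states, with no restriction to the $\beta_+$ axis. We then prove that each series is the asymptotic expansion of a true solution. This solution is smooth on all of minisuperspace, square integrable in the anisotropies, and fixed uniquely by its behavior at large volume. For Bianchi IX the expansion is valid throughout the classically forbidden region, including in the vacuum case. As an application we prove that a negative cosmological constant drives these Bianchi IX states away from isotropy, with $\beta_+$ concentrating at $-\alpha/4$ plus an explicit constant.
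\end{abstract}

\maketitle

\section{INTRODUCTION}

Homogeneous cosmologies are the simplest setting in which to ask how matter affects the anisotropy of a quantum universe. The Wheeler--DeWitt (WDW) equations of the Bianchi IX and VIII models do not separate in the Misner variables. Explicit information about their wave functions comes mostly from isolated exact solutions, which are tied to special operator orderings, and from semi-classical series. In this paper we show that these series determine exact solutions for every Hartle--Hawking ordering \cite{HH}, and in the presence of matter.

The exact `wormhole' state of vacuum Bianchi IX was found by Moncrief and Ryan \cite{MR} and, in supersymmetric cosmology, by Graham \cite{Graham}. Graham and Paternoga \cite{GP,PG} obtained five exact states with a cosmological constant from the Chern--Simons functional, in an ordering suggested by supersymmetry. For general ordering, Bae \cite{Bae} and Moncrief \cite{Moncrief} applied the Euclidean-signature semi-classical method \cite{MMM} to the vacuum model. They obtained `ground' and `excited' state series whose coefficients are smooth at every order.

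Berkowitz carried this method over to models with matter \cite{B19,BTaub,B21}. Our starting point is Ref.~\cite{B21}, which gives elementary Hamilton--Jacobi functions for Bianchi IX and VIII with a cosmological constant, an aligned electromagnetic field, stiff matter and a scalar field. There the quantum corrections are found only for $\Lambda=0$. The `excited' states with matter are found only at leading order and on the axis $\beta_-=0$. Exact solutions in the Hartle--Hawking ordering are found only for $\Lambda=0$ and constrained values of the parameters.

Two problems remain. The first is to obtain the full series with matter. The second is to show that some solution of the WDW equation actually has such a series as its expansion. To our knowledge the second problem was open even in vacuum, apart from the few cases in which the series terminates. It is not a formality. The WDW equation is hyperbolic, and where its potential is negative it can amplify an error by $e^{\mathrm{const}/\hbar}$. A residual that is small to every order in $\hbar$ therefore proves nothing by itself.

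We solve both problems. Our strategy is modeled on the justification of tunneling expansions for Schr\"odinger operators by exponentially weighted estimates \cite{Agmon,HS,DS}, and our treatment of the transport equations uses standard devices from that subject. The elliptic estimate is replaced by an energy inequality whose weight has a causal gradient. This requirement is a form of the subcharacteristic condition for damped waves \cite{Whitham}. The idea of selecting wave functions by their decay at large volume goes back to Refs.~\cite{HP,Wald}.

The paper is organized as follows. Section~\ref{models} introduces the models, and Section~\ref{method} solves the transport equations. Section~\ref{energy} proves the energy inequality. Section~\ref{exact} constructs the exact wave functions (Theorem 1), and Section~\ref{forbidden} extends their Bianchi IX expansions to the whole forbidden region (Theorem 2). In Section~\ref{features} we extract explicit formulas and a physical consequence, and we then conclude.

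\section{Our Models}\label{models}

We use the Misner variables $(\alpha,\beta_+,\beta_-)$ and the normalizations of Ref.~\cite{B21}. We keep the dimensionless parameter $X\propto\hbar$, which is set to one there, and assume $0<X\le1$. Write $\nabla$ and $\Delta$ for the gradient and Laplacian in $\beta=(\beta_+,\beta_-)$, and let $\Box=\partial_\alpha^2-\Delta$. The WDW equation is
\begin{equation}\label{wdw}
X^2\left(\Box-B\partial_\alpha-12\partial_\phi^2\right)\Psi+(U+XW+\rho)\Psi=0,
\end{equation}
where $B$ is the ordering parameter and $\rho\ge0$ is the stiff matter term. In terms of
\begin{equation}
r=\tfrac16e^{2\alpha+2\beta_+},\qquad z=\tfrac16e^{2\alpha-4\beta_+},\qquad y=2\sqrt3\,\beta_-,\qquad c=-\Lambda/\pi,
\end{equation}
the potentials are
\begin{equation}\label{U}
U=12\left(z^2-2rzh+r^2h'^2-4cr^2z+b^2z\right),\qquad W=12r\left(b_1^2e^{y}+b_2^2e^{-y}\right).
\end{equation}
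The function $h(y)$ selects the model:
\begin{itemize}
\item Bianchi IX has $h=2\cosh y$, and we take $c\ge0$.
\item Bianchi VIII has $h=-2\cosh y$ or, after a permutation of the axes, $h=2\sinh y$, and we take $c>0$.
\end{itemize}
The terms containing the real constants $b$, $b_1$, $b_2$ are the three aligned electromagnetic potentials of Ref.~\cite{B21}. We allow all three at once. Counting $W$ as a term of order $X$ is no restriction at $X=1$.

Setting $\Psi=e^{B\alpha/2-\kappa\phi/X}\psi(\alpha,\beta)$ gives
\begin{equation}\label{P}
P\psi:=\left(X^2\Box+\mathcal U+X\mu\right)\psi=0,\qquad \mathcal U=U+XW,\qquad X\mu=\rho-12\kappa^2-\tfrac14X^2B^2 .
\end{equation}
As in Ref.~\cite{B21} we take $\kappa=\sqrt{\rho/12}+X\kappa_1$, so that $\mu=\mu_0+X\mu_1$. We allow $\mu_0$ and $\mu_1$ to be arbitrary complex constants. At $X=1$ this covers every $B$, $\rho$ and $\kappa$, including plane waves in $\phi$.

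Let $\langle dG,dG\rangle=G_\alpha^2-|\nabla G|^2$. We call $dG$ future causal if $G_\alpha\ge|\nabla G|$. In the new variables,
\begin{equation}
\Box=12\left[2(r\partial_r)(z\partial_z)-(z\partial_z)^2-\partial_y^2\right].
\end{equation}
Since $h''=h$, the function
\begin{equation}\label{S}
S=z+rh+cr^2-\tfrac12b^2\ln r
\end{equation}
satisfies
\begin{equation}\label{HJ}
\langle dS,dS\rangle+U=0,\qquad \Box S=-12(z+rh).
\end{equation}
Up to an additive constant, a permutation of the axes and the separated term in $\phi$, these are the Hamilton--Jacobi functions (51)--(53) of Ref.~\cite{B21}. For $h=-2\cosh y$ we have reversed the overall sign, so that $e^{-S/X}$ decays at large volume. By the classically forbidden region we mean the set $U\le0$, on which $dS$ is causal.

We measure sizes against
\begin{equation}
v(\alpha)=\begin{cases}3(r^2z)^{1/3}=\tfrac12e^{2\alpha},&c=0,\\[2pt] 2r\sqrt{cz}=(c/54)^{1/2}e^{3\alpha},&c>0.\end{cases}
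\end{equation}
The first three terms of $U$ sum to at least $-e^{4\alpha}$ for Bianchi IX, as is well known, and their sum is nonnegative for Bianchi VIII. Hence $U_-:=\max(-U,0)\le e^{4\alpha}+\frac29ce^{6\alpha}$. With $\dot v=dv/d\alpha$, it follows that
\begin{equation}\label{lower}
U_-\le\left(\tfrac65\dot v\right)^2\quad\text{for large }\alpha,\qquad \partial_\alpha\mathcal U\ge-Cv^2\quad\text{for }\alpha\text{ bounded below}.
\end{equation}
Throughout, $C$ and $\delta$ denote positive constants that do not depend on $X$ or on the point of minisuperspace.

\section{The Euclidean-Signature Semi-Classical Method To All Orders}\label{method}

The flow of $S$ is generated by
\begin{equation}\label{D}
D=\frac{\langle dS,d\,\cdot\,\rangle}{12z}=r\partial_r+\left(rh+2cr^2-\tfrac12b^2-z\right)\partial_z-\frac{rh'}{z}\,\partial_y ,
\end{equation}
so $s=\ln r$ is the flow parameter. Put $m_i=(1+b_i^2)/4$ and
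\begin{equation}
A=r^{1/2}\quad(c>0),\qquad A=r^{1/2}\left(rze^{-y}\right)^{m_1}\left(rze^{y}\right)^{m_2}\quad(c=0).
\end{equation}
Using (\ref{HJ}) one finds
\begin{equation}\label{conj}
P\left(Ae^{-S/X}g\right)=-24XzAe^{-S/X}\left[(D-a)g-XKg\right],\qquad Kg=\frac{A^{-1}\Box(Ag)+\mu_1g}{24z},
\end{equation}
where
\begin{equation}\label{a}
a=\frac{12rh+W+\mu_0}{24z}\quad(c>0),\qquad a=\frac{\mu_0+12(m_1+m_2)b^2}{24z}\quad(c=0).
\end{equation}
For $g=\sum_kX^kg_k$ we obtain the transport equations
\begin{equation}\label{transport}
(D-a)g_0=0,\qquad (D-a)g_k=Kg_{k-1}\quad(k\ge1).
\end{equation}
These are the equations of Refs.~\cite{Moncrief,B21} in linear form. Where $g_0\ne0$, the logarithm of a `ground' state series gives the corrections $\mathcal S_{(k)}$. The quotient of an `excited' series by a `ground' series gives the $\Phi_{(k)}$.

We cannot integrate the flow in closed form, but it simplifies at large $r$ in suitable coordinates $(s,\eta)$.

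For $c>0$ let $\eta=(\eta_1,y)$ with $\eta_1=z/r^2-2c/3$. This ranges over $\Omega=\{\eta_1>-2c/3\}$, and
\begin{equation}
D\eta_1=-3\eta_1+\frac hr-\frac{b^2}{2r^2},\qquad Dy=-\frac{h'}{r(\eta_1+2c/3)}.
\end{equation}
In this case we set $\eta'=\eta_1$, $\lambda=3$ and $d=2$.

For $c=0$ let $\eta_{1,2}=ze^{\mp y}/r-1$. These range over $\Omega=\{\eta_1,\eta_2>-1\}$, and
\begin{equation}
D\eta_j=-2\eta_j-\frac{b^2(1+\eta_j)}{2z},\qquad z=r\sqrt{(1+\eta_1)(1+\eta_2)}.
\end{equation}
In this case we set $\eta'=(\eta_1,\eta_2)$, $\lambda=2$ and $d=1$.

In both cases
\begin{equation}\label{normal}
D-a=D_0-e^{-s}R_1-e^{-2s}R_2,\qquad D_0=\partial_s-\lambda\,\eta'\!\cdot\partial_{\eta'},\qquad K=e^{-ds}K_0 .
\end{equation}
Here $R_1$, $R_2$, $K_0$ are differential operators whose coefficients are smooth functions of $\eta$ alone.

Variation of constants now shows the following. An orbit that starts with $\eta$ in a given compact subset of $\Omega$, at sufficiently large $s$, stays in a fixed larger compact subset. Along it $\eta'\to0$. When $c>0$, $y$ changes by only $O(e^{-s})$ and tends to a limit $y_\infty$. Let $\mathcal O$ be the set of points whose forward orbits exist for all $s$ and have a limit $\eta\in\Omega$. This set is open and invariant, and it contains the starting points just described.

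Our states are labeled by the following solutions of $D_0g=0$, which we call seeds:
\begin{equation}\label{seed}
\begin{aligned}
&g_{00}=r^\nu\eta_1^{\,n}f(y),&&\nu=3n,&&c>0,\\
&g_{00}=r^\nu\eta_1^{\,n_1}\eta_2^{\,n_2},&&\nu=2(n_1+n_2),&&c=0.
\end{aligned}
\end{equation}
The quantum numbers are nonnegative integers, and $\nu=0$ gives the `ground' states. The function $f$ is smooth and compactly supported in an interval $(-Y,Y)$, with $Y$ arbitrary. It expresses the usual freedom to multiply an amplitude by a conserved quantity.

Let $E_\sigma$ be the space of finite sums of terms $e^{\sigma s}s^jH(\eta)$, with $H$ smooth on $\Omega$. When $c>0$ we also require $H$ to vanish for $y\notin\operatorname{supp}f$.

\medskip\noindent\textbf{Proposition 1.} \emph{For each seed, the equations (\ref{transport}) have smooth solutions on $\mathcal O$ with expansions}
\begin{equation}\label{expansion}
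g_k\sim\sum_{j\ge k}g_{kj},\qquad g_{kj}\in E_{\nu-j},\qquad s\to\infty .
\end{equation}
\emph{These hold with all derivatives, locally uniformly in $\eta$. When $c>0$, every $g_k$ vanishes on the orbits with $y_\infty\notin\operatorname{supp}f$.}

\medskip\noindent\emph{Proof.} We first show that $D_0$ maps $E_\sigma$ onto itself. For a polynomial $p(s)$ and a multi-index $i$,
\[
D_0\left(e^{\sigma s}\eta'^{\,i}p\right)=e^{\sigma s}\eta'^{\,i}\left(p'+(\sigma-\lambda|i|)p\right),
\]
and the bracket can be made equal to any polynomial. So we can solve for each term of a Taylor polynomial in $\eta'$. The Taylor remainder $H$ can be taken to vanish at $\eta'=0$ to an order $J$ with $\lambda J>\sigma$. It then has the preimage
\[
-\int_0^\infty H\left(s+\tau,e^{-\lambda\tau}\eta'\right)d\tau ,
\]
which converges with all derivatives and belongs to $E_\sigma$. When $c>0$, $y$ is a parameter in both steps.

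We can therefore solve recursively, starting from the seed,
\begin{equation}\label{rec}
D_0g_{kj}=e^{-s}R_1g_{k,j-1}+e^{-2s}R_2g_{k,j-2}+Kg_{k-1,j-d},
\end{equation}
with $g_{kj}=0$ for $j<k$ or $k<0$. An integration constant is free whenever $\sigma=\lambda|i|$. Everything below holds for any choice of these constants.

By Borel's lemma there is a smooth $\tilde g_k$ with the expansion (\ref{expansion}) and the same support in $y$. Suppose $g_{k-1}$ has been constructed, with $g_{-1}=0$. Then $H=(D-a)\tilde g_k-Kg_{k-1}$ decays faster than every power of $r$, as do its derivatives. Let $\Phi_\tau$ be the flow of $D$, and set
\[
g_k=\tilde g_k+\int_0^\infty\exp\left(-\int_0^\tau a\circ\Phi_{\tau'}\,d\tau'\right)H\circ\Phi_\tau\,d\tau .
\]
On the region visited by the orbits, $a$ and the coefficients of $D$ have bounded derivatives. Each derivative of $\Phi_\tau$ therefore grows at most exponentially in $\tau$. Hence the integral is smooth and rapidly decaying with all derivatives, and $g_k$ solves (\ref{transport}).

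Finally, $a$ is integrable along orbits, so a solution of $(D-a)g=0$ that tends to zero along an orbit vanishes on it. The support statement follows by induction on $k$. \hfill$\square$

\section{A Weighted Energy Inequality}\label{energy}

We work on a slab $\alpha\ge\alpha_1$ or on a cone $\{\alpha\ge\alpha_1,\ |\beta|\le R+2(\alpha-\alpha_1)\}$. A real function $F$ with locally Lipschitz gradient is called \emph{admissible} there if
\begin{equation}\label{adm}
F_\alpha\ge\sqrt{|\nabla F|^2+U_-},\qquad C^{-1}v\le F_\alpha\le Cv,\qquad|\partial^2F|\le Cv\ \text{ a.e.}
\end{equation}
Here $\partial$ denotes derivatives in all three variables. Define
\begin{equation}
\|u\|_F^2(\alpha)=\int e^{2F/X}\left[X^2|\partial u|^2+\left(|\mathcal U|+v^2\right)|u|^2\right]d^2\beta ,
\end{equation}
where the integral is over the section of the slab or cone at time $\alpha$.

\medskip\noindent\textbf{Proposition 2.} \emph{If $F$ is admissible, there are constants $C$ and $C_*$ such that for all $u\in C^2$, all $0<X\le1$ and all $\alpha_1\le\alpha\le T$,}
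\begin{equation}\label{ineq}
\|u\|_F(\alpha)\le Ce^{C_*(T-\alpha)}\|u\|_F(T)+\frac CX\int_\alpha^Te^{C_*(\tau-\alpha)}\left\|e^{F/X}Pu\right\|_{L^2}(\tau)\,d\tau .
\end{equation}

The essential point is that the growth rate $C_*$ is of order one, and not of order $v/X$.

\medskip\noindent\emph{Proof.} Let
\[
w=e^{F/X}u,\qquad\Pi=Xe^{F/X}u_\alpha,\qquad Z=X\nabla w,\qquad Q=\langle dF,dF\rangle+\mathcal U .
\]
Then $Q\ge0$ by (\ref{adm}), and
\begin{equation}
\begin{aligned}
Xw_\alpha&=\Pi+F_\alpha w,\\
XZ_\alpha&=X\nabla\Pi+F_\alpha Z+Xw\nabla F_\alpha,\\
X\Pi_\alpha&=X\nabla\!\cdot\! Z+F_\alpha\Pi-2\nabla F\!\cdot\! Z+\left(|\nabla F|^2-\mathcal U\right)w-X(\Delta F+\mu)w+e^{F/X}Pu .
\end{aligned}
\end{equation}
Define
\[
\mathcal E=|\Pi|^2+|Z|^2+\left(Q+F_\alpha^2\right)|w|^2,\qquad \mathcal J=\operatorname{Re}(\bar\Pi Z)+F_\alpha|w|^2\,\nabla F .
\]
By (\ref{adm}), $\mathcal E$ is comparable to the integrand of $\|u\|_F^2$, uniformly in $X$. Also $|\mathcal J|\le\mathcal E$.

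Differentiate $\mathcal E$ and use the identities
\[
|\nabla F|^2-\mathcal U+Q+F_\alpha^2=2F_\alpha^2,\qquad 2\operatorname{Re}(\bar wZ)=X\nabla|w|^2 .
\]
This gives, almost everywhere,
\begin{equation}
\tfrac12\mathcal E_\alpha=\nabla\!\cdot\!\mathcal J+X^{-1}\mathcal G+\mathcal R+X^{-1}\operatorname{Re}\left(\bar\Pi e^{F/X}Pu\right),
\end{equation}
where
\begin{equation}
\begin{aligned}
\mathcal G&=F_\alpha\left(|Xw_\alpha|^2+|Z|^2+Q|w|^2\right)-2\operatorname{Re}\left(X\bar w_\alpha\nabla F\!\cdot\! Z\right),\\
\mathcal R&=\operatorname{Re}\left[\left(\bar Z\!\cdot\!\nabla F_\alpha-(\Delta F+\mu)\bar\Pi\right)w\right]+\left[\tfrac12\left(Q+F_\alpha^2\right)_\alpha-\nabla\!\cdot\!(F_\alpha\nabla F)\right]|w|^2 .
\end{aligned}
\end{equation}
We have $\mathcal G\ge0$ because $F_\alpha\ge|\nabla F|$ and $Q\ge0$. We have $\mathcal R\ge-C_*\mathcal E$ by (\ref{lower}) and (\ref{adm}).

Let $I$ be the integral of $\mathcal E$ over the section of a cone. The section expands with speed $2$, so the boundary contribution to $dI/d\alpha$ is $2\oint(\mathcal E+\mathcal J\cdot\hat n)\ge0$. Therefore
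\[
\frac{dI}{d\alpha}\ge-2C_*I-\frac2X\sqrt I\,\left\|e^{F/X}Pu\right\|_{L^2},
\]
and Gronwall's inequality gives (\ref{ineq}). On a slab the constants do not depend on $R$, so we may let $R\to\infty$. \hfill$\square$

\medskip
We would like to take $F=S$, but $dS$ is spacelike where $U>0$. We therefore cap $S$ before this happens.

Given $0<\ell<\ell'$, let $\Gamma$ be smooth, concave and nondecreasing, with $\Gamma(x)=x$ for $x\le\ell$ and $\Gamma$ constant for $x\ge\ell'$. Note that $\Gamma(\ell')<\ell'$.

\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that $U_-\le(\ell\dot v)^2$. Suppose that $G$ has a locally Lipschitz gradient, and satisfies (\ref{adm}) and $|G|\le Cv$ wherever $G\le\ell'v$. Then $F=v\,\Gamma(G/v)$ is admissible.}

\medskip\noindent\emph{Proof.} With $x=G/v$ we have $dF=\Gamma'dG+(\Gamma-x\Gamma')\,dv$. Concavity gives $\Gamma+(\ell-x)\Gamma'\ge\ell$, that is, $\Gamma-x\Gamma'\ge\ell(1-\Gamma')$. So $dF$ is a convex combination of $dG$ and $\ell\,dv$, plus a nonnegative multiple of $d\alpha$. The first condition in (\ref{adm}) defines a convex set of covectors, and this set is stable under adding such multiples. The other bounds follow by differentiation. \hfill$\square$

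\medskip
For Bianchi VIII we must also bound $h$ from below. Let $H_0=2\cosh(Y+1)$. Choose a smooth $\gamma$ with $0\le\gamma'\le1$, equal to the identity on $[-H_0,\infty)$ and constant on $(-\infty,-H_0-1]$. Let $\tilde S$ be (\ref{S}) with $h$ replaced by $\tilde h=\gamma(h)$. Then $\tilde S=S$ for $|y|\le Y+1$. For Bianchi IX we simply have $\tilde h=h$ and $\tilde S=S$.

\medskip\noindent\textbf{Lemma 2.} \emph{For large $\alpha$, $d\tilde S$ is timelike wherever $\tilde S\le\frac{31}{25}v$. With $\ell=\frac65$ and $\ell'=\frac{31}{25}$, the function $F=v\,\Gamma(\tilde S/v)$ is admissible on a slab $\alpha\ge\alpha_0$.}

\medskip\noindent\emph{Proof.} Put $\Sigma=z+r\max(\tilde h,0)+cr^2$. The inequality of arithmetic and geometric means gives $\Sigma\ge v$. The remaining terms of $\tilde S$ are $o(\Sigma)$ as $\alpha\to\infty$, uniformly in $\beta$. Hence, for large $\alpha$,
\begin{equation}\label{Sigma}
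\tilde S=(1+o(1))\Sigma,\qquad\tilde S_\alpha\ge\Sigma,\qquad|\partial\tilde S|+|\partial^2\tilde S|\le C\Sigma .
\end{equation}
Since $\tilde h\ge h$ and $|\tilde h'|\le|h'|$,
\[
\langle d\tilde S,d\tilde S\rangle+U=12\left[2rz(\tilde h-h)+r^2\left(h'^2-\tilde h'^2\right)\right]\ge0 .
\]
By Lemma 1 and (\ref{lower}), it remains only to prove that $d\tilde S$ is timelike on the stated set. On that set $\Sigma/v$ stays below some constant smaller than $5/4$.

Suppose $c>0$, and put $\zeta=z/(cr^2)$ and $\xi=\max(\tilde h,0)/(cr)$. Then
\[
\frac\Sigma v=\frac{1+\zeta+\xi}{2\sqrt\zeta}.
\]
It follows that $\zeta$ lies in a compact subset of $(\frac14,4)$, that $0\le\xi\le\frac9{16}$, and that $r\to\infty$ with $\alpha$. Because $\tilde h'^2-\tilde h^2$ is bounded,
\[
\langle d\tilde S,d\tilde S\rangle=12c^2r^4\left[4\zeta-(\zeta-\xi)^2+o(1)\right].
\]
This is positive, since $\zeta<2\sqrt\zeta$ and $\frac9{16}<2\sqrt\zeta$ with a uniform margin.

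Suppose $c=0$, and put $(x_1,x_2,x_3)=(re^y,re^{-y},z)$. Then $\Sigma=\sum x_i$, $v=3(x_1x_2x_3)^{1/3}$ and
\[
\langle dS,dS\rangle=12\Big[2\sum_{i<j}x_ix_j-\sum_ix_i^2-b^2z\Big].
\]
By Heron's formula, the quadratic part is positive unless, after relabeling, $\sqrt{x_3}\ge\sqrt{x_1}+\sqrt{x_2}$. In that case $x_3\ge4\sqrt{x_1x_2}$, which forces $\Sigma/v\ge2^{1/3}>5/4$. On our set $\beta$ ranges over a compact region that avoids this case. So the quadratic part is at least $\delta v^2$, and it dominates $b^2z$. \hfill$\square$

\section{Exact Bianchi VIII and IX Wave Functions}\label{exact}

Fix a seed and the amplitudes $g_k$ of Proposition 1. Let $F$ be the weight of Lemma 2.

Choose a smooth $\chi_0$ that equals $1$ on $(-\infty,\ell']$ and $0$ on $[\ell'+1,\infty)$. If $c>0$, choose a smooth $\chi_1(y)$ that equals $1$ for $|y|\le Y$ and $0$ for $|y|\ge Y+1$. If $c=0$, let $\chi_1=1$. For $\alpha\ge\alpha_0$ define
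\begin{equation}\label{psiN}
\psi_N=\chi_0(S/v)\,\chi_1(y)\,Ae^{-S/X}\sum_{k=0}^NX^kg_k .
\end{equation}
By (\ref{Sigma}), $\eta$ stays in a compact subset of $\Omega$ on the support of the cutoffs, and $r$ is comparable to $v^{1/d}$ there. We take $\alpha_0$ so large that this support lies in $\mathcal O$. When $c>0$ we also take it so large that all $g_k$ vanish on the part of the support with $|y|\ge Y$. This is possible because $y_\infty-y=O(1/r)$.

\medskip\noindent\textbf{Theorem 1.} \emph{Consider Bianchi IX with $\Lambda\le0$ or Bianchi VIII with $\Lambda<0$, with arbitrary $b,b_1,b_2,\mu_0,\mu_1$. For each $0<X\le1$ there is exactly one smooth solution $\psi$ of (\ref{P}) on $\mathbb R^3$ with the following property: for every $L$, and all sufficiently large $N$,}
\begin{equation}\label{class}
\|\psi-\psi_N\|_F(\alpha)=O(e^{-L\alpha})\qquad(\alpha\to\infty).
\end{equation}
\emph{This solution is square integrable in $\beta$ at every $\alpha$. For every $N\ge0$ it satisfies}
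\begin{equation}\label{main}
\Big|A^{-1}e^{S/X}\psi-\sum_{k=0}^NX^kg_k\Big|\le C_N\,X^{N+1}\,r^{\nu-N-1/2}
\end{equation}
\emph{on the set where $\alpha\ge\alpha_0$, $S\le\frac65v$ and, if $\Lambda<0$, $|y|\le Y$. The constants $C_N$ do not depend on $X$.}

\medskip
Thus one series describes $\psi$ both in the semi-classical limit $X\to0$ and in the large volume limit at $X=1$.

\medskip\noindent\emph{Proof.} Write $\epsilon=Xe^{-\alpha}$, and let $\partial_\beta^i$ denote a derivative in $\beta$ of multi-index $i$. Below, $N_i$ and $N'$ denote numbers that may increase from line to line but do not depend on $N$.

\emph{The residual.} By (\ref{conj}) and (\ref{transport}),
\[
P\psi_N=24X^{N+2}\chi_0\chi_1\,zAe^{-S/X}Kg_N+(\text{terms containing derivatives of }\chi_0).
\]
On the support of $\psi_N$ we have $F\le S$, $r\ge\delta e^{\alpha}$, and $g_N=O(r^{\nu-N+1})$ with all derivatives. Where $\chi_0$ varies, $S-F\ge(\ell'-\Gamma(\ell'))v$, so those terms carry a factor $e^{-\delta v/X}$ after multiplication by $e^{F/X}$. Each derivative of $e^{-S/X}$ costs at most $C\epsilon^{-3}$. The support has bounded area at each $\alpha$. Hence
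\begin{equation}\label{res}
\left\|e^{F/X}\partial_\beta^iP\psi_N\right\|_{L^2}\le C\epsilon^{N-N_i}.
\end{equation}

\emph{Existence.} The Cauchy problem for a wave equation with a smooth potential is globally solvable. Let $u_T$ solve $Pu_T=-P\psi_N$ with zero data at $\alpha=T$. For large $N$, (\ref{ineq}) and (\ref{res}) give
\begin{equation}\label{uT}
\|u_T\|_F(\alpha)\le C\epsilon^{N-N'}\qquad(\alpha_0\le\alpha\le T),
\end{equation}
uniformly in $T$.

On any fixed cone, all derivatives of $\mathcal U$ are $O(e^{C\alpha})$. Commuting $P$ with $\partial^i_\beta$ and using induction on $|i|$, we obtain on that cone
\begin{equation}\label{uTi}
\|\partial_\beta^iu_T\|_F(\alpha)\le C\epsilon^{N-N_i}
\end{equation}
for $N$ large depending on $i$.

For $T'>T$, the difference $u_{T'}-u_T$ solves the homogeneous equation, and its data at $T$ obey (\ref{uT}) and (\ref{uTi}). Proposition 2 and the same induction show that this difference tends to zero as $T\to\infty$. The convergence holds with any given number of $\beta$ derivatives once $N$ is large. The equation then controls the $\alpha$ derivatives. So $u_T$ converges to a function $u$ that satisfies (\ref{uT}) and (\ref{uTi}), and $\psi=\psi_N+u$ solves $P\psi=0$.

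\emph{Uniqueness and smoothness.} If $Pu=0$ and $\|u\|_F=O(e^{-L\alpha})$ with $L>C_*$, then letting $T\to\infty$ in (\ref{ineq}) gives $u=0$ on the slab. This proves uniqueness, since a solution is determined by its Cauchy data.

For $\tilde N>N$ we have $\|\psi_{\tilde N}-\psi_N\|_F\le C\epsilon^{N-N'}$. So $\psi$ does not depend on $N$ once $N$ is large. It is therefore smooth and satisfies (\ref{class}). We extend it to $\alpha<\alpha_0$ by solving the Cauchy problem.

\emph{Square integrability.} At each $\alpha\ge\alpha_0$ the weight $F$ is a bounded function of $\beta$. So (\ref{uT}) shows that $\psi$ has finite unweighted energy, and in particular $\psi\in L^2(d^2\beta)$. On any earlier interval $[\alpha_1,\alpha_0]$, a large multiple of $v$ is an admissible weight. Proposition 2 then carries the finite energy back to $\alpha_1$.

\emph{The pointwise bound.} On a disc of radius $X/v$, the function $F/X$ varies by $O(1)$. Sobolev's inequality on such discs, together with (\ref{uTi}) for $|i|\le2$, gives
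\begin{equation}\label{point}
e^{F/X}|\psi-\psi_N|\le C\epsilon^{N-N'}
\end{equation}
on every cone. The set in the theorem lies in a cone. On it $F=S$, the cutoffs equal one, and $A^{\pm1}$ and $r$ are $O(e^{C\alpha})$.

Given $N$, apply (\ref{point}) with a much larger index. By (\ref{expansion}), each term with $k>N$ is $O(X^{N+1}r^{\nu-N-1/2})$. This proves (\ref{main}). \hfill$\square$

\medskip
By (\ref{main}) with $N=0$, the seed is the leading term of $A^{-1}e^{S/X}\psi$ on an open set of values of $\eta$. Linearly independent seeds therefore give linearly independent wave functions. We have obtained infinitely many exact, normalizable states for every ordering.

\section{Bianchi IX Quantum Cosmology In The Whole Forbidden Region}\label{forbidden}

For Bianchi IX, $S$ is a linear function plus a positive sum of exponentials of linear functions, three of which are independent. It is therefore strictly convex in $(\alpha,\beta_+,\beta_-)$. This allows a much stronger statement.

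\medskip\noindent\textbf{Theorem 2.} \emph{For Bianchi IX with $\Lambda\le0$, the region $U\le0$ lies in $\mathcal O$. For any $\alpha_1$ and $\ell_1$, the solution of Theorem 1 satisfies (\ref{main}), with suitable constants, on}
\begin{equation}\label{region}
\{U\le0,\quad\alpha\ge\alpha_1,\quad S\le\ell_1v\}.
\end{equation}
\emph{In particular, as $X\to0$ the series is asymptotic to $\psi$ on every compact subset of the classically forbidden region.}

\medskip\noindent\emph{Proof.} \emph{The flow.} With $\varpi=rz$, the orbits of $D$ obey
\begin{equation}\label{flow}
\frac{d\varpi}{dr}=2r\cosh y+2cr^2-\frac{b^2}2,\qquad\frac{dy}{dr}=-\frac{2r\sinh y}{\varpi}.
\end{equation}
Thus $|y|$ never increases, and $\varpi$ increases when $r>b^2/4$.

By (\ref{HJ}), $DU$ is a negative multiple of the Hessian of $S$ evaluated on $D$. So $U\le0$ is preserved by the forward flow. In that region
\[
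2z\,\frac{d\varpi}{dr}=z^2+4r^2\sinh^2y-\frac U{12}>0 .
\]
Orbits that start in $\{U\le0\}$ or in $\{r>b^2/4\}$ therefore exist for all later $r$. If $c>0$, then $\varpi/r^3\to2c/3$ and $y$ converges. If $c=0$, then $\varpi$ is comparable to $r^2$, so $y\to0$ and $\varpi/r^2\to1$. Both sets lie in $\mathcal O$.

Now let $c>0$. At large $\alpha$, a point with $S/v$ bounded has large $r$ and $\varpi\ge\delta r^3$, where we may assume $\delta\le2c/3$. By (\ref{flow}) this inequality persists along its orbit. Since $D\ln\tanh(|y|/2)=-2r/z$, we get
\[
\tanh(|y_\infty|/2)\ge e^{-C/r}\tanh(|y|/2).
\]
So at such points the $g_k$ vanish for all $|y|\ge Y$, and the cutoff $\chi_1$ has no effect.

\emph{A better weight.} For a point $q$ of minisuperspace, let $J^+(q)$ be its closed future light cone. Define
\begin{equation}
S^\flat(q)=\min_{J^+(q)}S .
\end{equation}
This is the infimal convolution \cite{Rock} of $S$ with the indicator function of a cone. By (\ref{Sigma}) and strict convexity, the minimum is attained at a unique point $q^*$, which depends continuously on $q$.

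The function $S^\flat$ is convex and satisfies $S^\flat(q+p)\le S(q^*+p)$, with equality at $p=0$. A convex function touched from above in this way has a locally Lipschitz gradient, and
\[
dS^\flat(q)=dS(q^*),\qquad0\le\partial^2S^\flat(q)\le\partial^2S(q^*)\quad\text{a.e.}
\]
Since $S^\flat$ is nondecreasing in future directions, $dS^\flat$ is future causal. It never vanishes, because $z\partial_zS=z>0$. Hence $S^\flat_\alpha>0$.

Where $U\le0$, the covector $dS$ is causal and is positive on the future null vector $z\partial_z$, so it is future causal. Convexity then gives $q^*=q$. Where $U>0$, $dS$ is spacelike, so $S$ decreases in some future direction. Thus
\begin{equation}\label{flat}
S^\flat=S\ \text{ and }\ dS^\flat=dS\quad\text{where }U\le0,\qquad S^\flat<S\quad\text{where }U>0 .
\end{equation}
In both cases $S^\flat$ satisfies the first condition of (\ref{adm}). At large $\alpha$, the other conditions hold wherever $S^\flat/v$ is bounded, by (\ref{Sigma}) applied at $q^*$. On compact sets they hold by continuity.

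Choose $\ell\ge\max(\ell_1,5/4)$ so large that $U_-\le(\ell\dot v)^2$ for $\alpha\ge\alpha_1$, and put $\ell'=\ell+1$. Let $\Gamma^\flat$ and $\chi_0^\flat$ be the functions $\Gamma$ and $\chi_0$ for these new values. By Lemma 1,
\[
F^\flat=v\,\Gamma^\flat(S^\flat/v)
\]
is admissible on some slab of large $\alpha$, and on every cone that starts at $\alpha_1$.

\emph{The estimate.} Let $\theta$ be smooth, supported in $\mathcal O$, and equal to one near the closed set $\{U\le0\}\cup\{r\ge b^2+1\}$. Define $\psi_N^\flat$ by (\ref{psiN}), with the cutoff replaced by $\theta\,\chi_0^\flat(S/v)$.

Within $\alpha\ge\alpha_1$ and the support of $\chi^\flat_0$, derivatives of $\theta$ occur only on a compact subset of $\{U>0\}$. By (\ref{flat}), $S-F^\flat\ge\delta$ there. So (\ref{res}) holds for $F^\flat$ and $\psi^\flat_N$ for all $\alpha\ge\alpha_1$.

The proof of Theorem 1 now yields a solution $\psi^\flat$. It satisfies (\ref{class}) and (\ref{point}) with $F^\flat$ and $\psi_N^\flat$, and Proposition 2 carries (\ref{point}) down to $\alpha_1$ on every cone. On the set (\ref{region}), $F^\flat=S$ and the cutoff equals one. That set lies in a cone, because $z$ and $re^{\pm y}$ are at most $Cv$ on it, which gives $|\beta|\le\alpha/2+C$. Hence $\psi^\flat$ satisfies (\ref{main}) there.

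\emph{The two solutions agree.} Let $\alpha$ be large and suppose $q^*\ne q$. Then $S$ is stationary at $q^*$ along the causal vector $q^*-q$, so $dS(q^*)$ is not timelike. Lemma 2 gives $S^\flat(q)=S(q^*)>\frac{31}{25}v(q^*)\ge\frac{31}{25}v(q)$. Whether or not $q^*=q$, we therefore have
\[
F^\flat\ge\min\left(S^\flat,\tfrac54v\right)\ge\min\left(S,\tfrac{31}{25}v\right)\ge F .
\]
Moreover $\psi_N^\flat-\psi_N$ is supported where $S\ge\frac{31}{25}v$, so its $F$-norm decays faster than every $e^{-L\alpha}$. Thus $\psi^\flat$ satisfies (\ref{class}), and uniqueness gives $\psi^\flat=\psi$. \hfill$\square$

\section{Explicit Amplitudes And The Growth Of Anisotropy}\label{features}

\emph{Vacuum.} For $c=b=0$, $W=0$ and $\rho=\kappa=0$, we have $A\propto e^{3\alpha}$. The seeds are polynomials in $r^2\eta_{1,2}=rze^{\mp y}-r^2$, which are Bae's conserved quantities \cite{Bae}. Theorems 1 and 2 therefore give an exact wave function for each pair of his graviton numbers and every $B$.

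As a check, $Kg_{00}=0$ for $\nu=0$ when $B^2=36$, and for $\nu=2$ when $B^2=132$. The series can then be taken to stop at its first term. The resulting closed forms satisfy (\ref{class}), so our solutions reduce to those of Refs.~\cite{MR,B19}.

\medskip
\emph{The first quantum correction with $\Lambda<0$.} Take $W=0$ and $\mu_0=0$. Then $a=rh/(2z)$ and $D\ln|h'|=-2a$. Hence for $n=0$,
\begin{equation}\label{g0}
g_0=f(y_\infty)\left[\frac{h'(y_\infty)}{h'(y)}\right]^{1/2},
\end{equation}
extended by continuity where $h'=0$.

Repeating Proposition 1 with $a$ replaced by zero and the seed $r^3\eta_1$ gives a conserved function $M$ on $\mathcal O$. The amplitude of the $n$th `excited' state may then be chosen to be $M^n$ times (\ref{g0}). On the Bianchi IX axis $y=0$, (\ref{flow}) integrates to give, with a suitable additive constant,
\begin{equation}\label{axis}
M=rz-\tfrac23cr^3-r^2+\tfrac12b^2r,\qquad
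g_0=f(0)\,M^n\exp\left(-\int_r^\infty\frac{t\,dt}{\frac23ct^3+t^2-\frac12b^2t+M}\right).
\end{equation}
Here $(324\pi M)^n$ is the `excited' state factor (73) of Ref.~\cite{B21}. The exponential supplies the $\Lambda$-dependent first quantum correction, which was not found there.

Equation (\ref{flow}) also shows that the series cannot always be global in the form $e^{-\mathcal S_{(0)}/X-\mathcal S_{(1)}-\cdots}$. Take $b\ne0$ and $\rho=0$. The cubic in (\ref{axis}) acquires a positive double root as $M$ decreases to a certain value. Along the corresponding orbits, the change of $\mathcal S_{(1)}$ between two fixed radii on either side of that root diverges. The endpoints converge to points of minisuperspace, so no continuous $\mathcal S_{(1)}$ exists globally. The exact wave functions of Theorem 1 are nevertheless smooth everywhere.

\medskip
\emph{Anisotropy.} The plots in Ref.~\cite{B21} suggest that a negative cosmological constant pushes the wave function away from $\beta=0$. We can now prove this for exact solutions and find the rate.

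\medskip\noindent\textbf{Corollary.} \emph{Consider Bianchi IX with $\Lambda<0$, any $n$, $f(0)\ne0$ and fixed $X$. As $\alpha\to\infty$, with respect to the probability measure $|\psi|^2d^2\beta\big/\!\int|\psi|^2d^2\beta$,}
\begin{equation}
\beta_++\frac\alpha4\longrightarrow\frac18\ln\frac{6\pi}{|\Lambda|},\qquad\beta_-\longrightarrow0
\end{equation}
\emph{in probability. The limit does not depend on the ordering, the scalar field or the electromagnetic field.}

\medskip\noindent\emph{Proof.} We have $\zeta=z/(cr^2)=(6/c)e^{-2\alpha-8\beta_+}$, so the claim is that $(\zeta,y)\to(1,0)$.

By (\ref{Sigma}), the minimum $S_{\min}(\alpha)$ of $S$ over $\beta$ is $(1+o(1))v$. It is attained at $y=0$, with $\zeta\to1$ and hence $\eta_1\to c/3\ne0$. Since $F\ge S_{\min}$, (\ref{class}) gives
\[
\|\psi-\psi_N\|_{L^2}=O\left(e^{-L\alpha}e^{-S_{\min}/X}\right).
\]
On a disc of radius $1/v$ about the minimum, $|\psi_N|\ge\delta e^{-S_{\min}/X}$. So for large $L$, $\psi-\psi_N$ is negligible compared with $\psi_N$ in $L^2$.

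On the support of $\psi_N$, outside any fixed neighborhood of $(\zeta,y)=(1,0)$, we have $S-S_{\min}\ge\delta r$. That region therefore carries a vanishing fraction of the norm. \hfill$\square$

\section{Concluding Remarks}

For the models considered here, the Euclidean-signature semi-classical method determines true solutions of the Lorentzian WDW equation. Each `ground' and `excited' series constructed above belongs to a smooth, normalizable wave function, which is unique under the large volume condition (\ref{class}). No tuning of the ordering or of the matter parameters is needed. For Bianchi IX, the series approximates this wave function to every order wherever the potential $U$ is nonpositive.

Several questions remain open. We have not treated $\Lambda>0$. For Bianchi VIII the expansion is established only in the large volume region of Theorem 1. In the classically allowed region our solutions exist and are smooth, but we do not claim that the series describes them there. Nor do we claim that the series converge, or that our states span the space of decaying solutions.

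Proposition 2 uses only the flat kinetic term and lower bounds on the potential and its $\alpha$ derivative. It should therefore be useful for other minisuperspace models in which a Euclidean-signature Hamilton--Jacobi function is known.

\end{document}
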